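# Optimal Indexes for Sparse Bit Vectors: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golynski, Orlandi, Raman and Rao determined, up to a constant factor, the size of the smallest index that supports rank and select on a read-only bit vector of length $m$ with $n$ 1 bits. We give short, self-contained proofs of both their upper bound and their lower bound. Our index handles all operations and all admissible densities in the same way, and uses only arrays and table lookup. The lower bound treats rank and select together, by a counting argument and a union bound.

## 1 Introduction

Let $S[1..m]$ be a bit vector of *weight* $n$, that is, with $n$ 1s. For $x\in\{0,1\}$ we consider two queries:

- $\mathsf{rank}_x(i)$: how many of the first $i$ bits equal $x$?
- $\mathsf{select}_x(i)$: at which position does $x$ occur for the $i$-th time?

In the *succinct index* model, $S$ is read-only and reading it has a cost. Queries are helped by a precomputed *index* of $r$ bits. The question is how small $r$ can be when each query may read only a little of $S$.

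### 1.1 Motivation

Golynski, Orlandi, Raman and Rao [9] answered this question as a function of both $m$ and $n$. Their answer is a simple expression, but the proofs have many parts. The upper bound builds two compressed dictionaries on top of the Clark–Munro structure [2]. It then needs a separate construction for $\mathsf{select}_0$, which distinguishes long gaps from short ones. The lower bound maximizes products of binomial coefficients, using refined Stirling estimates, an analysis of local maxima, and different superblock decompositions for rank and select. We show that all of these steps can be avoided.

### 1.2 Results, Known and Reproved

We use the two models of [9].

- For the upper bound, one $\mathsf{access}$ call returns one aligned word of $\lceil\lg m\rceil$ bits of $S$. Computation takes place on a RAM with $O(\lg m)$-bit words.
- For the lower bound, the index and all computation are free. Each query and each value of the index determine a decision tree that probes at most $t$ bits of $S$. The answers need only be correct for vectors of length $m$ and weight $n$.

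Both bounds are expressed by the function
$$F(n,k)=\lg\binom{n+k}{k}.$$
The inequalities $(u/v)^v\le\binom uv\le(eu/v)^v$ show that $F(n,k)\ge\min\{n,k\}$ and that, for $1\le\tau\le m$,
$$
F(n,\lceil m/\tau\rceil)=
\begin{cases}
\Theta\!\left(\dfrac m\tau\lg\dfrac{2n\tau}{m}\right), & \text{if } n\ge m/\tau,\\[2ex]
\Theta\!\left(n\lg\dfrac{2m}{n\tau}\right), & \text{if } n<m/\tau.
\end{cases}\tag{1}
$$
With $\tau=t\lceil\lg m\rceil$, this is the space bound $R(m,n,t)$ of the main theorem of [9], which is Theorem 1 below. With $\tau=t$, it covers the three cases of their lower bound, which is Theorem 2 below.

When density is ignored and $O(\lg m)$ bits are probed, the optimal size is $\Theta(m\lg\lg m/\lg m)$ [8, 12, 15]. Baumann and Hagerup [1] gave a simplified index of that size, and Kurpicz et al. [11] studied practical ones. These space bounds do not improve when $S$ is sparse. We know of no proof of the full density-sensitive trade-off other than that of [9].

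Several of our ingredients are borrowed.

- Storing block weights and scanning one block is the plan of [9], and table lookup for rank goes back to Jacobson [10]. Cutting a sparse vector into pieces small enough to tabulate is also used in [5].
- Lemma 1 is a form of the familiar bitmap-compressed trie; compare [3] and the recursive contractions of [1, 14].
- Examining the bits left unprobed by a batch of queries is Golynski's method [8]. Treating the index as a choice among $2^r$ decision trees is standard [6, 13], and Garg et al. [7] give a general min-entropy formulation.
- Lemma 3 is the sparse-case count of [9], with the same choice of queries, recast as an encoding.

The simplification comes mainly from two steps. Lemma 2 cuts the sequence of block weights into groups that have few distinct shapes, whatever the density. Lemma 5 separates independent random blocks by runs of 1s, in the spirit of the unary coding of prefix sums [4], so that one rank query or one select query reveals the weight of a block.

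Section 2 constructs the index and Section 3 proves the lower bound. Neither uses a result from the papers above.

## 2 Upper Bounds

We assume that $m$ is large, and write "polylog" for $(\lg m)^{O(1)}$. Let $w=\lceil(\lg m)/2\rceil$. The index includes a table of the answers to all rank and select queries on all $w$-bit strings. This takes $\sqrt m\cdot\mathrm{polylog}$ bits.

### 2.1 Arrays with few runs

A *run* of an array is a maximal interval of equal entries.

**Lemma 1.** *Let $d\ge0$ be a constant integer. An array of length $U\le m$, with $O(1)$-word entries and at most $z$ runs, can be stored in $O(z+U/w^d)$ words so that any entry can be read in $O(1)$ time.*

*Proof.* We use induction on $d$. For $d=0$, store the array itself.

For $d\ge1$, store a list with one entry per run, and mark the first position of each run. To read position $i$, it suffices to count the marks up to $i$. Divide the positions into cells of length $w$. Describe each cell by the number of marks before it and the $w$-bit mask of the marks inside it. The description of the cell containing $i$ gives the required count with one table lookup.

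The descriptions form an array of length $\lceil U/w\rceil$. Adjacent cells without marks have equal descriptions, so this array has at most $2z$ runs. Store it by the induction hypothesis. □

### 2.2 One index for all four operations

**Lemma 2.** *Let $n_1,\dots,n_k\in\{0,\dots,\mu\}$ have sum $n$. Let $N\ge1$ be an integer and put $a=\lfloor k/N\rfloor$. The sequence can be cut into fewer than $2N$ groups, each of at most $a+1$ consecutive terms, so that at most*
$$(a+1)(\mu+1)\,2^{F(n,k)/N}$$
*distinct sequences occur as groups.*

*Proof.* Put $b=\lfloor n/N\rfloor$, and consider the quotients
$$\left\lfloor \frac{j}{a+1}\right\rfloor\quad\text{and}\quad\left\lfloor\frac{n_1+\dots+n_j}{b+1}\right\rfloor .$$
Cut after term $j$ whenever one of them is larger at $j$ than at $j-1$. Both are nondecreasing, start at $0$ and stay below $N$. Hence there are at most $2N-1$ groups.

Within a group, neither quotient increases before the last term. So the terms other than the last number at most $a$ and have sum at most $b$. Padded with zeros, they form one of the $\binom{a+b}{a}$ tuples of $a$ nonnegative integers with sum at most $b$. The group is determined by this tuple, its length and its last term. Finally,
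$$\binom{a+b}{a}^{N}\le\binom{Na+Nb}{Na}\le\binom{k+n}{k}=2^{F(n,k)},$$
where the first inequality follows by concatenating $N$ strings, each with $a$ 0s and $b$ 1s. □

**Theorem 1.** *Fix $c>0$. Let $n\ge m/(\lg m)^c$, let $1\le t\le(\lg m)^c$ be an integer, and put $\mu=t\lceil\lg m\rceil$. Every bit vector of length $m$ and weight $n$ has an index of $O(F(n,\lceil m/\mu\rceil))$ bits that supports $\mathsf{rank}_0$, $\mathsf{rank}_1$, $\mathsf{select}_0$ and $\mathsf{select}_1$ in $O(t)$ time with at most $t$ $\mathsf{access}$ calls.*

*Proof.* Divide $S$ into $k=\lceil m/\mu\rceil$ blocks of $\mu$ bits, regarding the last as padded with 0s. Each query concerns the $i$-th *item* of one of three kinds: positions (for rank), 1s (for $\mathsf{select}_1$) or 0s (for $\mathsf{select}_0$). It suffices to find, in $O(1)$ time, the block containing that item and the number of 1s before that block. We then read the $t$ words of the block and finish with $O(t)$ lookups on $w$-bit strings.

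Put $F=F(n,k)$ and $N=\lceil 2F/\lg m\rceil$. Since $F\ge\min\{n,k\}$, both $F$ and $N$ are at least $m/\mathrm{polylog}$. Apply Lemma 2 to the block weights, and call the sequence of weights in a group its *shape*. Here $a$ and $\mu$ are polylog and $2^{F/N}\le\sqrt m$. So each group spans polylog bits of $S$, and there are $\sqrt m\cdot\mathrm{polylog}$ shapes.

The index has two parts.

1. *One table per shape.* For each kind and each $i'$, the table gives the block of the group that contains its $i'$-th item of that kind. It also gives the number of 1s in the earlier blocks of the group. Both values depend only on the shape.
2. *One array per kind.* The $i$-th entry describes the group containing the $i$-th item of that kind in $S$. It holds the number of blocks before the group, the number of 1s before the group, and a pointer to the table for its shape. Each array has fewer than $2N$ runs. We store it by Lemma 1, with a constant $d$ such that $m/w^d\le N$.

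A query reads entry $i$ of the appropriate array. That entry determines how many positions, 1s and 0s precede the group. Subtracting the relevant count from $i$ gives $i'$, and one lookup in the shape's table gives the block and the number of 1s before it.

The tables take $\sqrt m\cdot\mathrm{polylog}=O(F)$ bits, and the arrays take $O(N\lg m)=O(F)$ bits. □

## 3 Density-sensitive lower bounds

**Theorem 2.** *Let $1\le n\le m/2$ and $1\le t\le m$. Suppose an index of $r$ bits supports $\mathsf{rank}_1$, or supports $\mathsf{select}_1$, with $t$ bit probes on all vectors of length $m$ and weight $n$. Then*
$$r+\lg(n+1)=\Omega\big(F(n,\lceil m/t\rceil)\big).$$
*Moreover, there is an absolute constant $\varepsilon>0$ such that $r=\Omega(F(n,\lceil m/t\rceil))$ whenever $t\le\varepsilon m$.*

Some restriction on $t$ is necessary in the second statement, and is implicit in [9], because $t=m$ requires no index. For $n\le m/2$, the theorem shows that the index of Theorem 1, which probes $\mu$ bits, has optimal size.

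Throughout this section we fix an index as in Theorem 2. We use it first to locate all the 1s, and then to compute the weights of many blocks.

### 3.1 Locating the 1s

**Lemma 3.** $r\ge\dfrac n2\lg\dfrac{m}{9nt}$.

*Proof.* We may assume $9nt\le m$, so that $q=\lfloor3\sqrt{nmt}\rfloor$ lies between $n$ and $m$. Given the index, we can probe every 1 of $S$ using at most $q$ probes in all:

- With $\mathsf{select}_1$, ask all $n$ queries and probe the positions returned. This takes at most $nt+n\le q$ probes.
- With $\mathsf{rank}_1$, divide $S$ into blocks of length $L=\lceil\sqrt{mt/n}\,\rceil$ and query the end of each full block. Since $n$ is known, this gives all block weights. Then read every block of nonzero weight. This takes at most $tm/L+nL\le3\sqrt{nmt}$ probes.

Write down the outcomes in order, omitting repeated probes, and pad with 0s to length $q$. The resulting string has weight $n$. Together with the index it determines $S$, since we can replay the procedure to recover the positions of the 1s. Hence
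$$2^r\ge\binom mn\Big/\binom qn\ge(m/q)^n\ge\left(\frac m{9nt}\right)^{n/2}.\qquad\square$$

### 3.2 Computing block weights

We need the standard fact that a binomial variable of variance $\sigma^2=up(1-p)>0$ takes any given value with probability at most $1/\sigma$. Indeed, for $|\theta|\le\pi$,
$$|1-p+pe^{i\theta}|^2=1-4p(1-p)\sin^2(\theta/2)\le e^{-4p(1-p)\theta^2/\pi^2}.$$
By Fourier inversion, the probability is therefore at most $\frac1{2\pi}\int_{\mathbb R}e^{-2\sigma^2\theta^2/\pi^2}d\theta=\sqrt{\pi/8}/\sigma$.

Write $|X|$ for the weight of a string $X$.

**Lemma 4.** *Let $8\le s\le L$. Let $Y=(Y_1,\dots,Y_\gamma)$ consist of $\gamma$ blocks of $L$ bits, where all bits are independent and equal 1 with probability $p=s/(2L)$. A decision tree that makes at most $\gamma L/4$ probes outputs $(|Y_1|,\dots,|Y_\gamma|)$ with probability at most $(8/s)^{\gamma/4}$.*

*Proof.* Condition on reaching a leaf. The output is now fixed, while the unprobed bits remain independent with their original distribution. At least $\gamma/2$ blocks have at least $L/2$ unprobed bits. In each of them, the number of unprobed 1s is binomial with variance at least $(L/2)\,p/2=s/8$. These numbers are independent, and each equals the value required by the output with probability at most $\sqrt{8/s}$. □

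**Lemma 5.** *Let $h=\min\{n,m/t\}$. Then $h\lg(2n/h)=O(r+\lg(n+1))$.*

*Proof.* If $h<1024$, the left side is $O(\lg(n+1))$. Otherwise put
$$\gamma=\lfloor h/1024\rfloor,\qquad s=\lfloor n/(2\gamma)\rfloor,\qquad L=\lfloor m/(2\gamma)\rfloor .$$
Then $L\ge s\ge256n/h\ge256$ and $L\ge4t$.

Draw $Y$ as in Lemma 4, and call it *light* if $|Y_j|<s$ for all $j$. Each $|Y_j|$ has mean $s/2$. By Markov's inequality and independence, $Y$ is light with probability at least $2^{-\gamma}$.

For light $Y$, the string
$$Y_1\,1^s\,Y_2\,1^s\cdots Y_\gamma\,1^s$$
has at most $2s\gamma\le n$ 1s and at most $\gamma L\le m-n$ 0s. Append 1s and then 0s to obtain a vector $S$ of length $m$ and weight $n$. The bits of $S$ outside the blocks $Y_j$ depend only on the total weight $W=\sum_j|Y_j|\in\{0,\dots,n\}$.

One query per block reveals all the block weights. Suppose $|Y_1|,\dots,|Y_{j-1}|$ are known, so that we know the number $P$ of 1s before $Y_j$ in $S$. If $Y_j$ ends at position $e_j$, then
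$$\mathsf{rank}_1(e_j)=P+|Y_j|,\qquad \mathsf{select}_1(P+s)=e_j+s-|Y_j|.$$
The second identity holds because $|Y_j|<s$, so the requested 1 lies in the run that follows $Y_j$. Either query thus gives $|Y_j|$.

Now fix a pair consisting of an index value and a value of $W$, arising from some light $Y$. With this pair built in, the procedure above is a decision tree on $Y$ that makes at most $\gamma t\le\gamma L/4$ probes. (If it is led to an invalid query, it stops with an arbitrary output.) There are at most $2^r(n+1)$ such trees, and every light $Y$ is answered correctly by the tree for its own pair. Lemma 4 and the union bound give
$$2^{-\gamma}\le2^r(n+1)(8/s)^{\gamma/4}.$$
Therefore
$$r+\lg(n+1)\ge\frac\gamma4\lg\frac s{128}\ge\frac\gamma4\lg\frac{2n}h,$$
and $\gamma\ge h/2048$. □

### 3.3 Proof of Theorem 2

Put $k=\lceil m/t\rceil$ and $\rho=r+\lg(n+1)$. If $n\ge m/t$, Lemma 5 and (1) give $F(n,k)=O(\rho)$. If $n<m/t$, Lemma 5 gives $n=O(\rho)$, and Lemma 3 gives
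$$n\lg\frac{2m}{nt}\le2r+n\lg18=O(\rho).$$
So in both cases $F(n,k)\le A\rho$ for an absolute constant $A$. This is the first statement.

For the second, let $H_k=1+\frac12+\dots+\frac1k$. Bernoulli's inequality gives
$$\binom{n+k}{k}=\prod_{i=1}^k\Big(1+\frac ni\Big)\ge(1+n)^{H_k},$$
so $\lg(n+1)\le F(n,k)/H_k$. Choose $\varepsilon$ so that $k\ge1/\varepsilon$ implies $H_k\ge2A$. For $t\le\varepsilon m$ we then have $r\ge F(n,k)/(2A)$. □

## 4 Conclusions

The optimal index size is, up to a constant factor, the number of bits needed to write down the weights of blocks that a single query can afford to read. Those weights can be searched in constant time by cutting them into groups of few shapes. No asymptotically smaller index exists, because a batch of queries would then either compress the positions of the 1s or predict too many independent binomial variables. We have not optimized constants, and these arguments do not determine the leading constant of the trade-off.
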